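\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand\G{{\mathbb G}}
\newcommand\PP{{\mathbb P}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cR{{\mathcal R}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\Ob{{\overline\Omega}}
\newcommand\dO{{\partial\Omega}}
\newcommand\dist{\operatorname{dist}}

\begin{document}

\title{Sign-changing steady states with arbitrarily large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

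\begin{abstract}
We consider the stationary nonlinear heat equation $-\Delta u=|u|^\alpha u+f$ on a smooth bounded domain of $\R^N$, with $f$ smooth and $u=\mu$ on the boundary. Large nonnegative data admit no nonnegative solution. On a general domain, solvability for all smooth data is known for $\alpha<\frac2{N-1}$, and for $\alpha<\frac2{N-2}$ if $\mu=0$. We prove that for every $\alpha\ge\frac2{N-1}$ and all smooth data there are infinitely many sign-changing very weak solutions, classical inside the domain. If $(N-2)\alpha<4$, they can be taken classical up to the boundary except at finitely many points.

Moreover, for $\alpha\ge\frac2{N-1}$ we determine all the finite boundary measures $\mu$ for which a solution exists. They are exactly the measures for which the equation with absorption is solvable. No condition on the size of the data is involved.
\end{abstract}

\maketitle

\section{Introduction}

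Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain of class $C^\infty$, and let $\alpha>0$. This paper concerns the Dirichlet problem
\begin{equation}\label{DP}
\begin{cases}
-\Delta u=|u|^\alpha u+f&\text{in }\Omega\\
u=\mu&\text{on }\dO
\end{cases}
\end{equation}
whose solutions are the steady states of the nonlinear heat equation. The theory of nonnegative solutions is a theory of small data: if $f,\mu\ge0$ are large, then \eqref{DP} has no nonnegative solution, even in the very weak sense. See \cite{BCMR,BV,BY} and the book \cite{QS}.

Cazenave, Dickstein, Naumkin and Weissler \cite{CDNW} showed that an obstruction of this type can be misleading. For $(N-2)\alpha<4$, they exhibit initial values for which $u_t=\Delta u+|u|^\alpha u$ has no nonnegative solution, and yet has infinitely many sign-changing ones. These solutions are smooth in the interior, and have one singularity of self-similar strength on the parabolic boundary. The authors conclude that nonexistence results which rest on positivity need to be reconsidered.

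For problem \eqref{DP} the corresponding question is a classical one, known as the problem of perturbation from symmetry. When $\mu=0$, Bahri and Berestycki \cite{BB}, Struwe \cite{St} and Rabinowitz \cite{Ra} obtained infinitely many solutions for small $\alpha$. Bahri and Lions \cite{BL} and Tanaka \cite{Ta} reached the range $\alpha<\frac2{N-2}$. For smooth $\mu\ne0$, Bolle, Ghoussoub and Tehrani \cite{BGT} reached $\alpha<\frac2{N-1}$. The result is conjectured to hold for all $\alpha<\frac4{N-2}$. Bahri \cite{Ba} proved this for $\mu=0$ and generic $f\in H^{-1}(\Omega)$, and Molle and Passaseo \cite{MP} have proposed a method for cubes. To our knowledge, on a general domain and beyond these ranges, no solution was known to exist for arbitrary given data. This includes the cubic equation in dimension three, and in dimension two if $\mu\neq0$.

We show that this existence problem can be solved for all the remaining exponents, provided that singularities are allowed on the boundary, as they are in \cite{CDNW}. Throughout the paper,
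\[
F(u)=|u|^\alpha u,\qquad p=\alpha+1,\qquad m=\tfrac2\alpha,\qquad\delta(x)=\dist(x,\dO),
\]
and $f\in C^\infty(\Ob)$. We write $L^q_\delta=L^q(\Omega,\delta\,dx)$, and identify a function $g$ on $\dO$ with the measure $g\sigma$, where $\sigma$ is the surface measure.

\begin{defn}\label{dSol}
Let $\mu$ be a finite signed measure on $\dO$. A solution of \eqref{DP} is a function $u\in L^1(\Omega)\cap L^p_\delta$ such that
\[
-\int_\Omega u\Delta\varphi=\int_\Omega(F(u)+f)\varphi-\int_\dO\partial_\nu\varphi\,d\mu
\]
for all $\varphi\in C^2(\Ob)$ vanishing on $\dO$. It is called regular if also $u\in C^2(\Omega)$.
\end{defn}

This is the usual notion of very weak solution, for which the nonexistence results above are proved. Our first theorem covers the whole Sobolev subcritical range left open by \cite{BGT}. (As usual, $\frac4{N-2}=\infty$ if $N=2$.)

\begin{thm}\label{T1}
Let $\frac2{N-1}\le\alpha<\frac4{N-2}$, $f\in C^\infty(\Ob)$ and $g\in C(\dO)$. Problem \eqref{DP} with $\mu=g$ has infinitely many regular, sign-changing solutions $u$ with the following property. There are a finite set $Z\subset\dO$ and a constant $C$, both depending on $u$, such that
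\begin{enumerate}[{\rm(i)}]
\item $u\in C(\Ob\setminus Z)$ and $u=g$ on $\dO\setminus Z$;
\item $|u(x)|\le C\dist(x,Z)^{-\frac2\alpha}$ for all $x\in\Omega$.
\end{enumerate}
If $g$ is smooth, then $u\in C^2(\Ob\setminus Z)$.
\end{thm}

The second theorem has no upper restriction on $\alpha$. We call $\mu$ \emph{diffuse} if it vanishes on every Borel subset of $\dO$ of zero Bessel capacity $C_{2/p,p'}$. Every function in $L^1(\dO)$ defines a diffuse measure.

\begin{thm}\label{T2}
Let $\alpha\ge\frac2{N-1}$, $f\in C^\infty(\Ob)$, and let $\mu$ be a finite signed measure on $\dO$. The following properties are equivalent.
\begin{enumerate}[{\rm(i)}]
\item Problem \eqref{DP} has a solution.
\item Problem \eqref{DP} has infinitely many regular, sign-changing solutions, each bounded by a multiple of $\delta^{-\frac2\alpha}$.
\item The problem with absorption
\begin{equation}\label{ABS}
-\Delta v+|v|^\alpha v=0\ \text{ in }\Omega,\qquad v=\mu\ \text{ on }\dO
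\end{equation}
has a (very weak) solution.
\item $\mu$ is diffuse.
\end{enumerate}
\end{thm}

The equivalence of (iii) and (iv) is the theorem of Le Gall, Dynkin--Kuznetsov and Marcus--V\'eron \cite{LG,DK,MV}. What is new is that the same condition governs the equation with a source, whatever the size of $f$ and $\mu$. Together with \cite{BGT}, Theorem~\ref{T2} shows that \emph{for every $\alpha>0$ and all smooth data, problem \eqref{DP} has infinitely many regular solutions}.

The proofs have two parts. We first ignore the boundary condition, and solve the equation by perturbing a one-dimensional solution of large amplitude and short period. We then show that the boundary values of any bounded solution $U$ can be changed at will, while $U$ is almost unchanged in the interior. The reason is that, when $\alpha\ge\frac2{N-1}$, concentrated boundary data act on the interior with more than their own mass, because the source term adds to it. For Theorem~\ref{T1} we concentrate the data until none of their mass is left on the boundary. For Theorem~\ref{T2} we gain a fixed small fraction of the mass, and iterate. Neither argument uses a minimax principle or any nondegeneracy of $U$.

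The results have limitations. The solutions of Theorem~\ref{T1} are unbounded near the points of $Z$, and the number of these points depends on the solution. Thus the conjecture on \emph{bounded} solutions is not settled here. In Theorem~\ref{T2}, on the other hand, singularities cannot be avoided: for $\alpha\ge\frac4{N-2}$ there are smooth data with no bounded solution of any sign (Remark~\ref{rNE}). Finally, we do not treat rough $f$, nor rough $\mu$ when $\alpha<\frac2{N-1}$.

The closest earlier work concerns positive solutions with $f=\mu=0$. Del Pino, Musso and Pacard \cite{DMP} constructed such solutions with prescribed boundary singularities for $\alpha$ equal or close to $\frac2{N-1}$. Their result has recently been extended in \cite{SZ,AKW}, and the possible singularities are classified in \cite{BPV}. We do not use these constructions, but the singularities in Theorem~\ref{T1} are of the same kind. Our a priori estimates follow the method of \cite{GS2,PQS,BPV}. Producing a macroscopic effect with many small objects is familiar from homogenization \cite{CM}, and the iteration in Section~\ref{s5} is in the spirit of convex integration \cite{DS}.

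The paper is organized as follows. Section~\ref{s2} contains the notation and the nonexistence results. Oscillating solutions are constructed in Section~\ref{s3}. In Sections~\ref{s4} and~\ref{s5} we perturb them and prove Theorems~\ref{T1} and~\ref{T2}, respectively. Appendix~\ref{sA} collects the linear estimates, and Appendix~\ref{sB} gives a decomposition of diffuse measures.

\section{Notation and nonexistence results}\label{s2}

Let $G$ and $P$ be the Green and Poisson kernels of $\Omega$, and $\G$, $\PP$ the corresponding operators. We use the following standard facts, see \cite{MVb,QS}. A function $u\in L^p_\delta$ solves \eqref{DP} if and only if
\[
u=\G(F(u)+f)+\PP\mu .
\]
Moreover,
\begin{equation}\label{ker}
P(x,y)\approx\delta(x)|x-y|^{-N},\qquad 0\le G(x,y)\le C\delta(y)|x-y|^{1-N},
\end{equation}
where $\approx$ means that the ratio lies between two positive constants. Let $\zeta=\G1\approx\delta$ and $\omega=|\partial_\nu\zeta|\sigma$, and set
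\[
\|h\|_q=\Bigl(\int_\Omega|h|^q\zeta\Bigr)^{\frac1q}\quad(q=1,p),\qquad\|g\|_\omega=\int_\dO|g|\,d\omega .
\]
The unweighted norms are written $\|\cdot\|_{L^q}$. We have
\begin{equation}\label{mass}
\int_\Omega(\G h+\PP g)=\int_\Omega h\zeta+\int_\dO g\,d\omega .
\end{equation}
The kernel $\cK(x,y)=G(x,y)/\zeta(y)$ extends continuously to $x\in\Omega$, $y\in\dO$, with the value $P(x,y)/|\partial_\nu\zeta(y)|$.

\begin{rem}\label{rNE}
We recall two classical obstructions.
\begin{enumerate}[{\rm(i)}]
\item Let $\varphi_1>0$ be the first Dirichlet eigenfunction, with eigenvalue $\lambda_1$ and $\int\varphi_1=1$. If \eqref{DP} has a solution $u\ge0$, then by Jensen's inequality
\[
\int_\Omega f\varphi_1+\int_\dO|\partial_\nu\varphi_1|\,d\mu\le\max_{t\ge0}(\lambda_1t-t^p).
\]
\item Let $\Omega$ be the unit ball, $f=0$, $\mu$ a constant $a$, and $\alpha\ge\frac4{N-2}$. A bounded solution belongs to $C^2(\Ob)$, and Pohozaev's identity gives
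\[
\int_\dO\Bigl(\frac{(\partial_\nu u)^2}2+\frac{N-2}2a\,\partial_\nu u+\frac{|a|^{\alpha+2}}{\alpha+2}\Bigr)=\Bigl(\frac N{\alpha+2}-\frac{N-2}2\Bigr)\int_\Omega|u|^{\alpha+2}\le0 .
\]
For large $|a|$ the integrand on the left is positive. Hence there is no bounded solution.
\end{enumerate}
\end{rem}

\begin{prop}[\cite{MV}]\label{pMV}
Let $\alpha\ge\frac2{N-1}$ and let $\mu$ be a finite signed measure on $\dO$. Problem \eqref{ABS} has a solution if and only if $\mu$ is diffuse. In this case, each of $\mu^+$ and $\mu^-$ is the limit of an increasing sequence of nonnegative measures whose Poisson integrals belong to $L^p_\delta$.
\end{prop}

\begin{prop}\label{pNec}
If \eqref{DP} has a solution, then so does \eqref{ABS}.
\end{prop}

\begin{proof}
Let $u$ solve \eqref{DP}, so that $-\Delta u+F(u)=h$ with $h=2F(u)+f\in L^1_\delta$. Take bounded functions $h_n\to h$ in $L^1_\delta$. The problem
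\[
-\Delta z_n+F(u+z_n)-F(u)=-h_n\ \text{ in }\Omega,\qquad z_n=0\ \text{ on }\dO
\]
has a bounded solution. Indeed, if $u$ is replaced by its truncations, this monotone problem has solutions bounded by $\|h_n\|_{L^\infty}\zeta$. The nonlinear terms are then dominated by $C(1+|u|^p)\in L^1_\delta$, and we may pass to the limit.

Kato's inequality with the test function $\zeta$ (see \cite[Chapter~1]{MVb}) gives
\[
\|z_n-z_k\|_{L^1}+\|F(u+z_n)-F(u+z_k)\|_1\le\|h_n-h_k\|_1 .
\]
Therefore $u+z_n$ converges to a solution of \eqref{ABS}.
\end{proof}

\section{Oscillating solutions}\label{s3}

In this section we solve the equation
\begin{equation}\label{EQ}
-\Delta U=F(U)+f\quad\text{in }\Omega
\end{equation}
without boundary condition. Let $W$ be the solution of $W''+F(W)=0$ which is positive on $(0,1)$ and vanishes at $0$ and $1$. Then $W\in C^3(\R)$, $W(y+1)=-W(y)$, and $W'$ vanishes only on $\frac12+\Z$.

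\begin{prop}\label{pOsc}
Let $\alpha>0$ and $f\in C^\infty(\Ob)$. For every sufficiently small $\ell>0$, equation \eqref{EQ} has a solution $U_\ell\in C^2(\Ob)$ such that
\[
|U_\ell(x)-\ell^{-m}W(x_1/\ell)|\le C\ell^2\quad\text{on }\Ob,
\]
with $C$ independent of $\ell$.
\end{prop}

Choose $R\ge1$ with $\Ob\subset(-R,R)^N$, and extend $f$ to a function in $C^\infty_{\mathrm c}((-R,R)^N)$. Write $x=(x_1,x')$ and regard $x'$ as a point of $\T=(\R/2R\Z)^{N-1}$. If $U(x)=\ell^{-m}\tilde u(x_1/\ell,x')$, then \eqref{EQ} becomes
\begin{equation}\label{EQs}
-\partial_s^2\tilde u-\ell^2\Delta_{x'}\tilde u-F(\tilde u)=\ell^{m+2}f(\ell s,x').
\end{equation}
Let $I=[-n,n]$, where $n$ is an integer with $R/\ell+1\le n\le R/\ell+2$. For continuous $v:I\times\T\to\R$, with Fourier coefficients $\hat v(y,\xi)$ in the variable $x'$, set
\[
\|v\|_0=\sum_\xi\sup_{y\in I}|\hat v(y,\xi)|,\qquad\|v\|_\cA=\sum_{|\gamma|\le N}\|\partial_{x'}^\gamma v\|_0 .
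\]
The corresponding space $\cA$ is a Banach space, and $\|vw\|_\cA\le C\|v\|_\cA\|w\|_\cA$. Let $D_1=\partial_y$, $D_j=\ell\partial_{x_j}$ for $j\ge2$, and $Jv=(v,Dv,D^2v)$. We denote by $\cA_2$ the space of $C^2$ functions $v$ such that $\|v\|_{\cA_2}=\|Jv\|_\cA<\infty$. All constants in this section are independent of $\ell$.

\begin{lem}\label{lComp}
Let $H(y,x',J)$ be defined for $|J|\le c$. Suppose that $H$ and all its derivatives with respect to $(x',J)$ are continuous, and bounded independently of $\ell$. If $J=J(y,x')$ satisfies $\|J\|_\cA\le c$, then $\|H(\cdot,\cdot,J)\|_\cA\le C$.
\end{lem}

\begin{proof}
Since $\T$ has dimension $N-1$,
\[
\|v\|_0\le C\max_{|\gamma|\le N}\sup|\partial^\gamma_{x'}v|\le C\|v\|_\cA .
\]
By the chain rule, $\partial_{x'}^\gamma[H(\cdot,\cdot,J)]$ is a sum of products of one factor $(\partial^\beta H)(\cdot,\cdot,J)$ with $x'$-derivatives of $J$ of order at most $N$. The first factor is bounded in $C^N(\T)$ uniformly in $y$, hence in the norm $\|\cdot\|_0$. So are the other factors, and $\|\cdot\|_0$ is submultiplicative.
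\end{proof}

\begin{lem}\label{lHill}
The operator $\cL=-\sum_jD_j^2-F'(W(y))$ has a linear right inverse $\cL^{-1}:\cA\to\cA_2$ of norm at most $C\ell^{-2}$.
\end{lem}

\begin{proof}
We argue on each Fourier coefficient, and take the real part at the end. Given $\lambda=\ell^2|\xi|^2$ and $h\in C(I)$, it suffices to find a solution, linear in $h$, of $-\phi''+(\lambda-F'(W))\phi=h$ on $I$ such that
\[
(1+\lambda)|\phi|+(1+\lambda)^{\frac12}|\phi'|+|\phi''|\le Cn^2\sup|h| .
\]
If $\lambda\ge2\sup F'(W)+1$, we extend $h$ by $0$ and solve on $\R$ by a Neumann series.

For the other values of $\lambda$ we use that $F'(W)$ is $1$-periodic. The vectors $Y_j=(\phi(j),\phi'(j))$ must satisfy $Y_{j+1}=MY_j+b_j$ for $-n\le j<n$, where $|M|\le C$ and $|b_j|\le C\sup|h|$. A scalar recursion $a_{j+1}=\varrho a_j+c_j$ has a solution with $|a_j|\le2n\max|c_i|$: start from $a_{-n}=0$ if $|\varrho|\le1$, and from $a_n=0$ otherwise. We triangularize $M$ by a unitary matrix and apply this observation twice. This gives $|Y_j|\le Cn^2\sup|h|$, and the estimate follows.
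\end{proof}

\begin{proof}[Proof of Proposition~\ref{pOsc}]
Since $F$ need not be smooth at $0$, we straighten the nodal set. Let $\eta$ be a smooth $1$-periodic function, $0\le\eta\le1$, equal to $1$ near $\Z$ and supported in $\{\dist(y,\Z)\le\frac14\}$. For small $v\in\cA_2$, set
\[
\chi=-\frac{\eta}{W'}\,v,\qquad z=(1-\eta)v,
\]
so that $v=z-\chi W'$. Define $\tilde u$ by
\[
\tilde u(y+\chi(y,x'),x')=W(y)+z(y,x').
\]
This is a $C^2$ function on a set containing $\{|s|\le R/\ell\}$. With $\tilde D_j=D_j-\frac{D_j\chi}{1+D_1\chi}D_1$, equation \eqref{EQs} reads
\begin{equation}\label{EQv}
\Phi(y,Jv):=-\sum_j\tilde D_j^2(W+z)-F(W+z)=h(v):=\ell^{m+2}f(\ell y+\ell\chi,x').
\end{equation}
The function $\Phi$ does not depend on $\ell$ and is periodic in $y$. It satisfies the hypothesis of Lemma~\ref{lComp} for small $c$, because $\eta/W'\in C^2$ and $|W|$ is bounded below where $\eta\ne1$.

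We have $\Phi(y,0)=0$. Since $\cL W'=0$, the part of $\Phi$ which is linear in $v$ equals
\[
\cL z+W'\sum_jD_j^2\chi+2W''D_1\chi=\cL(z-\chi W')=\cL v .
\]
Write $\Phi(y,Jv)=\cL v-Q(v)$. By Taylor's formula and Lemma~\ref{lComp},
\begin{gather*}
\|Q(v)-Q(\bar v)\|_\cA\le C(\|v\|_{\cA_2}+\|\bar v\|_{\cA_2})\|v-\bar v\|_{\cA_2},\\
\|h(v)-h(\bar v)\|_\cA\le C\ell^{m+3}\|v-\bar v\|_{\cA_2}
\end{gather*}
for small $v,\bar v$.

The monodromy matrix of $L_0=-\partial_y^2-F'(W)$ over one period has determinant $1$. It has the eigenvalue $-1$, given by $W'$, so $1$ is not an eigenvalue. Hence there are $1$-periodic functions $\psi_0,\psi_1\in C^2$ with $L_0\psi_0=1$ and $L_0\psi_1=2\psi_0'$. The function
\[
v_0=\ell^{m+2}\bigl[\psi_0(y)f(\ell y,x')+\ell\psi_1(y)(\partial_1f)(\ell y,x')\bigr]
\]
satisfies $\|v_0\|_{\cA_2}\le C\ell^{m+2}$ and $\|\cL v_0-h(0)\|_\cA\le C\ell^{m+4}$. Consider the map
\[
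w\mapsto\cL^{-1}\bigl[Q(v_0+w)+h(v_0+w)-\cL v_0\bigr]
\]
on the ball $\|w\|_{\cA_2}\le K\ell^{m+2}$, where $K\ge1$. Its values have norm at most $C(1+K^2\ell^m)\ell^{m+2}$, and its Lipschitz constant is at most $CK\ell^m$. For $K$ large and then $\ell$ small, it has a fixed point. Then $v=v_0+w$ solves \eqref{EQv}, and $|\tilde u(s,x')-W(s)|\le C\ell^{m+2}$.
\end{proof}

\section{Perturbations with finitely many singularities}\label{s4}

Throughout this section, $\frac2{N-1}\le\alpha<\frac4{N-2}$. Our goal is the following result.

\begin{thm}\label{tFin}
Let $U\in C(\Ob)\cap C^2(\Omega)$ solve \eqref{EQ}, and let $g\in C(\dO)$. Given a compact set $K\subset\Omega$ and $\varepsilon>0$, problem \eqref{DP} with $\mu=g$ has a regular solution $u$ which satisfies {\rm(i)} and {\rm(ii)} of Theorem~\ref{T1}, and $|u-U|\le\varepsilon$ on $K$.
\end{thm}

We begin with two a priori estimates. They use the Liouville theorems of Gidas and Spruck \cite{GS1,GS2} (see also \cite[Section~8]{QS}). For $\alpha<\frac4{N-2}$, the equation $-\Delta z=z^p$ has no positive bounded solution on $\R^N$, and none on a half-space with zero boundary values.

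\begin{lem}\label{lUniv}
Let $\bar x\in\Ob$, $0<R\le\operatorname{diam}\Omega$ and $B=B(\bar x,2R)$. Suppose that $z\in C(\Ob)$ is nonnegative and
\[
-\Delta z=F(z+b)-F(b),\quad|b|\le R^{-m}\ \text{ in }\Omega\cap B,\qquad z\le R^{-m}\ \text{ on }\dO\cap B .
\]
Then $z\le CR^{-m}$ on $\Omega\cap B(\bar x,R)$, where $C$ depends only on $\Omega$ and $\alpha$.
\end{lem}

\begin{proof}
Consider a sequence of counterexamples. Let $y_k$ maximize the function $(2R_k-|x-\bar x_k|)^mz_k(x)$ over $\Ob\cap\overline{B_k}$, and put $r_k=2R_k-|y_k-\bar x_k|$ and $\lambda_k=z_k(y_k)^{-1/m}$. Then $\lambda_k/r_k\to0$. The functions $\tilde z_k(y)=\lambda_k^mz_k(y_k+\lambda_ky)$ satisfy $\tilde z_k(0)=1$, and $\tilde z_k\le2^m$ for $|y|\le r_k/(2\lambda_k)$.

The rescaled functions $b_k$ and the rescaled boundary values are bounded by $\varepsilon_k=(\lambda_k/R_k)^m\to0$. By the exterior sphere barrier, $\tilde z_k\le\varepsilon_k+C\tilde\delta_k$ on bounded sets, where $\tilde\delta_k$ is the distance to the rescaled boundary. In particular $\tilde\delta_k(0)$ stays away from $0$. A subsequence therefore converges to a solution excluded by the Liouville theorems.
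\end{proof}

\begin{lem}\label{lBump}
Let $x_0\in\dO$ and $r(x)=|x-x_0|$. Let $\phi\in C(\dO)$ be nonnegative and supported in $\{r\le\tau\}$, with $\|\phi\|_\omega=1$. Let $|b|\le M1_{\{r<\rho\}}$, where $M\le\rho^{-m}$. Suppose that $w\in C(\Ob)$ is nonnegative and
\[
w=\theta\,\G[F(w+b)-F(b)]+t\,\PP\phi,\qquad0\le\theta\le1,\quad t\ge0,
\]
and set $\eta=\int_\Omega w$.
\begin{enumerate}[{\rm(i)}]
\item There is $C_0$, depending only on $\Omega$ and $\alpha$, such that
\[
\theta w^\alpha\le C_0r^{-2}\quad\text{and}\quad w\le C_0\eta\,\delta\,r^{-N}\qquad\text{on }\{r\ge2\tau\}.
\]
\item $\|w\|_{L^\infty}$ is bounded in terms of $\Omega$, $\alpha$, $M$, $\|\phi\|_{L^\infty}$ and an upper bound for $\eta$.
\item There is $\rho_0>0$, depending only on $\Omega$, $\alpha$ and $M$, such that $w=0$ whenever $t=0$ and $\rho,\eta\le\rho_0$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $z=\theta^{1/\alpha}w$ solves the equation of Lemma~\ref{lUniv}, with $\theta^{1/\alpha}b$ in place of $b$. Moreover,
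\[
-\Delta w=aw,\qquad0\le a\le C(z^\alpha+|b|^\alpha).
\]
By \eqref{mass}, $\eta=\|aw\|_1+t$.

(i) Let $r(x)\ge2\tau$ and $R=r(x)/4$. On $B(x,2R)$ we have $\phi=0$ and $|b|\le r^{-m}\le R^{-m}$. By Lemma~\ref{lUniv}, $z\le CR^{-m}$ and $a\le CR^{-2}$ on $B(x,R)$. The local maximum principle, followed by the boundary barrier, yields
\[
w(x)\le C\delta(x)R^{-N-1}\int_{\Omega\cap B(x,R)}w .
\]
By \eqref{ker}, the integral is at most $CR(\|aw\|_1+t)=CR\eta$.

(ii) Choose $R$ with $R^{-m}\ge M+t\|\phi\|_{L^\infty}$, and recall that $t\le\eta$. Lemma~\ref{lUniv} gives $a\le CR^{-2}$ on $\Omega$. Hence $\|w\|_{L^\infty}\le C(R)(\eta+t\|\phi\|_{L^\infty})$.

(iii) If $t=0$, the last estimate gives $\|w\|_{L^\infty}\le C(M)\eta$, so that $\|a\|_{L^N}\le C(M)(\eta^\alpha+\rho)$. Since $\|w\|_{L^\infty}\le C\|a\|_{L^N}\|w\|_{L^\infty}$, we get $w=0$ for small $\rho$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tFin}]
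\emph{Step 1: the fixed-point problem.} Let $V=F'(U)$, and let $\cR$ be the right inverse of $-\Delta-V$ given by Lemma~\ref{lRI}. Fix $0<\beta\le\min\{1,\frac\varepsilon2\}$ such that
\begin{equation}\label{beta}
\|\cR[F(U+v)-F(U)-Vv]\|_{L^\infty}\le\tfrac\beta2\quad\text{whenever }\|v\|_{L^\infty}\le\beta .
\end{equation}

For small $\rho$, take the points and the cells of Lemma~\ref{lNet}. Give these points the sign $+1$. To each of them add a companion on $\dO$ at distance $3\rho$, with the same cell and the sign $-1$. We obtain $2\rho$-separated points $x_1,\dots,x_n$, with signs $s_i$ and cells $\Sigma_i$. The cells of either sign form a partition of $\dO$. The sets $D_i=\Omega\cap B(x_i,\rho)$ are disjoint, and we write $1_i^{\mathrm c}$ for the characteristic function of $\Omega\setminus D_i$. For $0<\tau\le\rho/2$, choose continuous functions $\phi_i\ge0$ supported in $\dO\cap B(x_i,\tau)$, with $\|\phi_i\|_\omega=1$.

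Let $A=\|U-g\|_{L^\infty(\dO)}+2$. Given $v\in C(\Ob)$ with $|v|\le\beta$, set
\[
\gamma=(U+v)|_\dO-g,\qquad
\eta_i=\begin{cases}\int_{\Sigma_i}(A+\gamma)\,d\omega&\text{if }s_i=1\\[2pt]\int_{\Sigma_i}A\,d\omega&\text{if }s_i=-1.\end{cases}
\]
Then $|\gamma|\le A-1$ and $0<\eta_i\le C_1A\rho^{N-1}$, where $C_1$ depends only on $\Omega$. With $C_0$ from Lemma~\ref{lBump} and $C_2$ from Lemma~\ref{lNet}, let
\[
M=\|U\|_{L^\infty}+1+A+C_0C_1C_2A .
\]
We assume that $\rho$ is so small that $M\le\rho^{-m}$, $\rho\le\rho_0$ and $C_1A\rho^{N-1}\le\rho_0$.

Let $T_k$ denote truncation at the levels $\pm k$. Given also nonnegative functions $w_1,\dots,w_n\in C(\Ob)$, define
\begin{align*}
b&=U+v-\PP\gamma+\textstyle\sum_is_i1_i^{\mathrm c}w_i,& b_i&=s_i1_{D_i}T_Mb,\\
h_i&=F(w_i+b_i)-F(b_i)\ge0,& E&=F(T_Mb)-F(U)-Vv-\textstyle\sum_is_i1_i^{\mathrm c}w_i^p,\\
\theta_i&=\eta_i/\max\{\eta_i,\|h_i\|_1\},& t_i&=\eta_i-\theta_i\|h_i\|_1\ge0 .
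\end{align*}
The map
\[
\Psi(v,w_1,\dots,w_n)=\bigl(T_\beta\cR E,\ (\theta_i\G h_i+t_i\PP\phi_i)_{1\le i\le n}\bigr)
\]
is continuous and compact from the closed convex set $\{|v|\le\beta,\ w_i\ge0\}$ into itself, and this set contains $0$. If $(v,w)=\lambda\Psi(v,w)$ with $0\le\lambda\le1$, then $\int w_i=\lambda\eta_i$ by \eqref{mass}. Thus Lemma~\ref{lBump}(ii) bounds $w_i$ independently of $\lambda$. By Schaefer's theorem, $\Psi$ has a fixed point.

\emph{Step 2: the truncations are inactive.} At a fixed point, $\int w_i=\eta_i>0$. Lemma~\ref{lBump}(iii) shows that $t_i>0$, and therefore $\theta_i=1$. By Lemma~\ref{lBump}(i) and Lemma~\ref{lNet},
\begin{equation}\label{tails}
\sum_i1_i^{\mathrm c}w_i\le C_0C_1C_2A,\qquad\Xi:=\sum_i1_i^{\mathrm c}w_i^p\le C\min\{1,\rho/\delta\}^{(N-1)\alpha}.
\end{equation}
Hence $|b|\le M$ and $T_Mb=b$.

We now let $\rho\to0$. All the limits in this step are uniform with respect to $\tau$ and to the fixed point. By \eqref{tails}, $\Xi\to0$ in $L^N(\Omega)$. Since $h_i=w_i^p$ outside $D_i$,
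\[
w_i(x)=\G(1_i^{\mathrm c}w_i^p)(x)+\int\cK(x,y)\,d\nu_i(y),\qquad\nu_i=1_{D_i}h_i\zeta\,dy+t_i\phi_i\,\omega .
\]
The measure $\nu_i\ge0$ is supported in $\overline B(x_i,\rho)$ and has mass $\eta_i-\|1_i^{\mathrm c}w_i^p\|_1$. Also $\sum\eta_i\le C$. By the continuity of $\cK$, both $\sum s_iw_i(x)$ and $\PP\gamma(x)$ equal $\sum s_i\eta_i\cK(x,x_i)+o(1)$, locally uniformly in $\Omega$. Consequently
\[
H:=\sum_is_iw_i-\PP\gamma\longrightarrow0\quad\text{locally uniformly in }\Omega .
\]
The function $b-U-v$ is bounded and equals $H$ on $\{\delta\ge\rho\}$, so it tends to $0$ in $L^N(\Omega)$. It follows that $E-[F(U+v)-F(U)-Vv]\to0$ in $L^N(\Omega)$. In view of \eqref{beta}, we can fix $\rho$ such that, for all $\tau$, we have $v=\cR E$ and $|H|\le\frac\varepsilon2$ on $K$.

Set $u_\tau=U+v+H$. Then $u_\tau=b+s_iw_i$ on $D_i$, and $u_\tau=b$ outside all the $D_i$. Therefore
\begin{gather*}
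\sum_is_ih_i=F(u_\tau)-F(b)+\sum_is_i1_i^{\mathrm c}w_i^p,\\
-\Delta v=F(b)-F(U)-\sum_is_i1_i^{\mathrm c}w_i^p .
\end{gather*}
Adding these identities, we see that $u_\tau\in C(\Ob)$ solves \eqref{EQ}. Its boundary values are $g+\sum s_it_i\phi_i$, and $|u_\tau-U|\le\varepsilon$ on $K$.

\emph{Step 3: the limit $\tau\to0$.} The functions $v$ are bounded in $W^{2,N}(\Omega)$. By Lemma~\ref{lBump}(i), $w_i\le C|x-x_i|^{-m}$ for $|x-x_i|\ge2\tau$. Along a sequence $\tau\to0$, the functions $v$ converge uniformly, and $w_i$ and $h_i$ converge locally uniformly in $\Ob\setminus\{x_i\}$. We keep the same names for the limits.

The measures $h_i\zeta\,dy+t_i\phi_i\omega$ have bounded mass. We may assume that they converge to $h_i\zeta\,dy$ plus a mass $c_i\ge0$ at $x_i$. Thus $h_i\in L^1_\delta$ and
\[
w_i=\G h_i+c_i\cK(\cdot,x_i).
\]
The inequality $F(a+t)-F(a)\ge2^{-\alpha}t^p$, valid for $a\in\R$ and $t\ge0$, shows that $w_i\in L^p_\delta$. However, $\cK(\cdot,x_i)\notin L^p_\delta$, by \eqref{ker} and because $(N-1)p\ge N+1$. Hence $c_i=0$.

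The limit $u=U+v-\PP\gamma+\sum s_iw_i$ therefore belongs to $L^p_\delta$ and satisfies $u=\G(F(u)+f)+\PP g$. It has all the required properties, with $Z=\{x_1,\dots,x_n\}$.
\end{proof}

\begin{rem}
Each $x_i$ is a true singularity of $u$, by Lemma~\ref{lBump}(iii). Note also that $t_i\to0$ in Step 3, since $c_i=0$. Hence the boundary data for which \eqref{DP} has a solution in $C(\Ob)$ are dense in $L^1(\dO)$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{T1}]
Fix a closed ball $K\subset\Omega$. Apply Theorem~\ref{tFin} with $\varepsilon=1$ to the solutions $U_\ell$ of Proposition~\ref{pOsc}. The resulting solutions $u_\ell$ satisfy $\max_Ku_\ell\to+\infty$ and $\min_Ku_\ell\to-\infty$ as $\ell\to0$. So infinitely many of them are distinct and change sign. The last assertion follows from boundary Schauder estimates.
\end{proof}

\section{Perturbations with measure data}\label{s5}

In this section we only assume that $\alpha\ge\frac2{N-1}$, that is, $m\le N-1$. Let $X$ be the Banach space of continuous functions on $\Omega$ such that $\|v\|_X=\sup\delta^m|v|<\infty$.

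\begin{thm}\label{tMeas}
Let $U\in C(\Ob)\cap C^2(\Omega)$ solve \eqref{EQ}, and let $\mu$ be diffuse. For every $\varepsilon>0$, problem \eqref{DP} has a regular solution $u$ with $\|u-U\|_X\le\varepsilon$.
\end{thm}

The Green operator is not suited to the space $X$. We use instead the right inverse $\cS=\G+\PP\cB$ of $-\Delta$ constructed in Lemma~\ref{lS}, which creates the boundary values $\cB h$. The first lemma parametrizes solutions near $U$ by harmonic functions, and describes how their boundary values respond to a weakly small perturbation.

\begin{lem}\label{lPar}
There are $\varepsilon_0,C>0$ with the following property. To every harmonic function $H\in X\cap L^p_\delta$ with $\|H\|_X\le\varepsilon_0$ there correspond $u(H)\in C^2(\Omega)\cap L^p_\delta$ and $\cT(H)\in L^1(\dO)$ such that
\begin{equation}\label{par}
u(H)=\G[F(u(H))+f]+H+\PP\cT(H),\qquad\|u(H)-U\|_X\le C\|H\|_X .
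\end{equation}
Moreover:
\begin{enumerate}[{\rm(i)}]
\item The map $\cT$ is continuous from the $L^p_\delta$ topology to $L^1(\dO)$.
\item Let $H_n$ be harmonic functions, bounded in $L^p_\delta$ and tending to $0$ locally uniformly, such that $\|H+H_n\|_X\le\varepsilon_0$. Then
\[
\limsup_{n\to\infty}\|\cT(H+H_n)-\cT(H)-\cB F(H_n)\|_\omega\le\tfrac12\limsup_{n\to\infty}\|H_n\|_p^p .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $V=F'(U)$, and let $\cR$ be as in Lemma~\ref{lRI}. For $\rho>0$, write $V=V_1+V_2$ with $V_1=V1_{\{\delta<\rho\}}$. The operator $\cJ w=\cR(V_2w)$ is bounded from $X$ to $C(\Ob)$, and from $L^p_\delta$ to $W^{2,p}(\Omega)$. Set
\[
Q(v)=F(U+v)-F(U)-Vv,\qquad h(w)=V_1w+Q(w+\cJ w).
\]
We solve
\begin{equation}\label{fp}
w=H+\cS h(w).
\end{equation}
If $\|w\|_X,\|\bar w\|_X\le2\varepsilon_0$, then pointwise
\[
\delta^2|h(w)-h(\bar w)|\le\rho^2\|V\|_{L^\infty}|w-\bar w|+\vartheta\bigl(|w-\bar w|+|\cJ(w-\bar w)|\bigr),
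\]
where
\[
\vartheta=\sup\bigl\{\delta^2|F'(U+t)-F'(U)|;\ x\in\Omega,\ |t|\le C(\rho)\varepsilon_0\delta^{-m}\bigr\}.
\]
For fixed $\rho$, $\vartheta\le C(\varepsilon_0^\alpha+\varepsilon_0)$. Let $0<\theta\le\frac12$, to be fixed below. By Lemma~\ref{lS}(i), we can choose $\rho$, and then $\varepsilon_0$, so that $w\mapsto\cS h(w)$ is $\theta$-Lipschitz on the ball $\|w\|_X\le2\varepsilon_0$ for both $\|\cdot\|_X$ and $\|\cdot\|_p$. This map vanishes at $0$. Hence \eqref{fp} has a unique solution $w=w(H)$ in the ball. It belongs to $L^p_\delta$, and
\[
\|w(H)\|_X\le2\|H\|_X,\qquad\|w(H)-w(\bar H)\|_p\le2\|H-\bar H\|_p .
\]

Set $u(H)=U+w+\cJ w$. We have $-\Delta\cJ w=V\cJ w+V_2w$ and
\begin{equation}\label{hw}
h(w)=F(u(H))-F(U)-V_2w-V\cJ w .
\end{equation}
Thus $u(H)$ solves \eqref{EQ}. It is locally bounded, hence of class $C^2$. Since $h(w)\in L^1_\delta$, Lemma~\ref{lS}(ii) gives \eqref{par} with
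\[
\cT(H)=(U+\cJ w)|_\dO+\cB h(w).
\]
Property (i) follows from this formula and \eqref{hw}.

To prove (ii), let $w_n=w(H+H_n)$. This sequence is bounded in $X$, and $|h(w_n)|\le C\delta^{-m-2}$. By interior estimates it is relatively compact for locally uniform convergence. By dominated convergence, every limit point solves \eqref{fp}. Hence $z_n=w_n-w\to0$ locally uniformly, and $\cJ z_n\to0$ uniformly.

The sequence $z_n$ is bounded in $L^p_\delta$, and $u(H+H_n)=u(H)+z_n+\cJ z_n$. By \eqref{hw} and the Brezis--Lieb lemma \cite[Theorem~2]{BrL},
\[
h(w_n)-h(w)-F(z_n)\longrightarrow0\quad\text{in }L^1_\delta .
\]
Finally, $\|z_n-H_n\|_p\le\theta\|z_n\|_p\le2\theta\|H_n\|_p$. By H\"older's inequality,
\[
\|F(z_n)-F(H_n)\|_1\le C\theta\|H_n\|_p^p,
\]
with $C$ depending only on $\alpha$. Since $\cB$ is bounded from $L^1_\delta$ to $L^1(\dO)$, (ii) holds if $\theta$ was chosen small enough in terms of $\Omega$ and $\alpha$.
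\end{proof}

The next lemma provides the gain. It is here that the sign of the nonlinearity and the condition $\alpha\ge\frac2{N-1}$ are essential.

\begin{lem}\label{lAmp}
There are positive constants $\kappa_0,c_3,C_3$, depending only on $\Omega$ and $\alpha$, with the following property. Given $0<\kappa\le\kappa_0$ and $e\in L^\infty(\dO)$, there are $g_n\in L^\infty(\dO)$ such that the functions $H_n=\PP g_n$ tend to $0$ locally uniformly and
\begin{enumerate}[{\rm(i)}]
\item $\limsup\|H_n\|_X\le C_3\kappa^{1/\alpha}$;
\item $\beta=\lim\|H_n\|_p^p$ exists, and $c_3\kappa\|e\|_\omega\le\beta\le C_3\kappa\|e\|_\omega$;
\item $\limsup\|e-g_n-\cB F(H_n)\|_\omega\le\|e\|_\omega-\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\gamma=\min\{N,(N-1)p-2\}\in[N-1,N]$, and
\[
\Lambda(\lambda)=\begin{cases}\lambda^{2-(N-1)\alpha}&\text{if }\alpha>\frac2{N-1}\\ \log(1/\lambda)&\text{if }\alpha=\frac2{N-1}.\end{cases}
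\]
We refer to these as the first and the second case. For small $\rho$, take $x_i$, $\Sigma_i$ and $D_i$ from Lemma~\ref{lNet}. Write $\int_{\Sigma_i}e\,d\omega=s_i\eta_i$ with $s_i=\pm1$ and $\eta_i\ge0$, and discard the indices for which $\eta_i=0$. Then $\eta_i=O(\rho^{N-1})$, and $\sum\eta_i\to\|e\|_\omega$ as $\rho\to0$. Define $\lambda_i$ by
\[
\eta_i^\alpha\Lambda(\lambda_i)=\kappa .
\]
In the first case $\lambda_i=o(\rho)$, and in the second case $\log(1/\lambda_i)\ge c\rho^{-2}$. All the symbols $o(\cdot)$ refer to $\rho\to0$ and are uniform in $i$.

\emph{Step 1: a single bump.} We omit the index $i$, and write $r=|x-x_i|$. Set
\[
\psi=(\lambda+r)^{-\gamma},\qquad M=\int_{\{r<\rho/2\}}\psi\,d\omega,\qquad\phi=M^{-1}\psi1_{\{r<\rho/2\}},\qquad q=\PP\phi .
\]
We have $M\approx\lambda^{N-1-\gamma}$ in the first case, and $M\approx\log(1/\lambda)$ in the second. In both cases,
\begin{equation}\label{MM}
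\lambda^{\gamma+2-(N-1)p}M\approx\Lambda,\qquad\int_{\{r\ge\rho/2\}}\psi\,d\omega=o(M).
\end{equation}
Since $\phi\le C(\lambda+r)^{1-N}$ and $\|\phi\|_\omega=1$, it follows from \eqref{ker} that
\begin{equation}\label{qup}
q\le C(\lambda+r)^{1-N}\ \text{ in }\Omega,\qquad q\le C\delta r^{-N}\ \text{ in }\Omega\setminus D .
\end{equation}
Let $r_0=\lambda$ in the first case and $r_0=\sqrt\lambda$ in the second. A fixed fraction of the mass of $\phi$ lies in $\{r<r_0\}$, so that $q\ge c\,\delta r^{-N}$ for $r\ge r_0$. Integrating these bounds, we obtain
\begin{equation}\label{qp}
\|q\|_p^p\approx\Lambda,\qquad\int_\Omega q^p\delta^2=o(\Lambda).
\end{equation}
In particular, $\|\eta q\|_p^p\approx\kappa\eta$. By \eqref{qup} we also have
\begin{equation}\label{qX}
\|\eta q\|_X^\alpha\le C\eta^\alpha\lambda^{2-(N-1)\alpha}\le C\kappa .
\end{equation}

Next, $q^p\le C\lambda^{\gamma+2-(N-1)p}(\lambda+r)^{-\gamma-2}$. By Lemma~\ref{lS}(iii) and \eqref{MM},
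\[
|\cB((\eta q)^p)|\le C\kappa\eta M^{-1}\psi .
\]
We choose $\kappa_0$ so that $C\kappa_0\le1$. Then $\eta\phi+\cB((\eta q)^p)$ is nonnegative on $\{r<\rho/2\}$. Its $L^1$ norm on the rest of $\dO$ is $o(\eta)$. Its norm therefore equals its integral, up to $o(\eta)$. By Lemma~\ref{lS}(ii) and \eqref{qp},
\begin{equation}\label{gain}
\|\eta\phi+\cB((\eta q)^p)\|_\omega=\eta-\|\eta q\|_p^p+o(\eta).
\end{equation}

\emph{Step 2: the sum.} Let $g=e-\sum s_i\eta_i\phi_i$ and $H=\PP g$. The measures $g\omega$ tend weakly to $0$, so $H\to0$ locally uniformly. Write
\[
H=b-\sum_is_i1_{D_i}\eta_iq_i .
\]
By \eqref{qup} and Lemma~\ref{lNet}, $b$ is uniformly bounded, and $\sum1_{\Omega\setminus D_i}(\eta_iq_i)^p\to0$ in $L^1_\delta$. Since $b\to0$ locally uniformly, $\|b\|_X+\|b\|_p\to0$. The sets $D_i$ are disjoint, so (i) follows from \eqref{qX}. For the same reason,
\[
\|H\|_p^p=\sum_i\|\eta_iq_i\|_p^p+o(1),\qquad\Bigl\|F(H)+\sum_is_i(\eta_iq_i)^p\Bigr\|_1\to0 .
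\]
The first relation gives (ii) along a sequence $\rho_n\to0$. The second shows that
\[
e-g-\cB F(H)=\sum_is_i\bigl[\eta_i\phi_i+\cB((\eta_iq_i)^p)\bigr]+o(1)\quad\text{in }L^1(\dO).
\]
Together with \eqref{gain}, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tMeas}]
Choose $0<\varepsilon_1\le\varepsilon_0$ with $C\varepsilon_1\le\varepsilon$, where $C$ is the constant in \eqref{par}. Choose $0<\kappa\le\kappa_0$ with $C_3\kappa^{1/\alpha}\le\varepsilon_1/4$ and $c_3\kappa\le1$. By Lemma~\ref{lDec}, there is a measure $\nu$ such that
\[
\mu-\nu\in L^1(\dO),\qquad\PP\nu\in L^p_\delta,\qquad\|\PP\nu\|_X\le\varepsilon_1/2 .
\]
We construct bounded functions $g^j$ on $\dO$, starting from $g^0=0$, such that $\|\PP g^j\|_X<\varepsilon_1/2$. We set
\[
H^j=\PP\nu+\PP g^j,\qquad e^j=\mu-\nu-g^j-\cT(H^j)\in L^1(\dO),
\]
and we require that
\begin{equation}\label{iter}
\|e^{j+1}\|_\omega\le\Bigl(1-\frac{c_3\kappa}8\Bigr)\|e^j\|_\omega,\qquad\|H^{j+1}-H^j\|_p^p\le2C_3\kappa\|e^j\|_\omega .
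\end{equation}

Suppose that $g^j$ has been constructed. If $e^j=0$, take $g^{j+1}=g^j$. Otherwise, let $e$ be a truncation of $e^j$ with $\|e\|_\omega\ge\frac12\|e^j\|_\omega$, and apply Lemma~\ref{lAmp} to $e$. The function $\delta^m\PP g^j$ tends to $0$ at $\dO$, while $H_n\to0$ locally uniformly. Hence
\[
\limsup\|\PP g^j+H_n\|_X\le\max\{\|\PP g^j\|_X,\varepsilon_1/4\}<\varepsilon_1/2 .
\]
The error corresponding to $g^j+g_n$ is
\[
(e^j-e)+\bigl(e-g_n-\cB F(H_n)\bigr)-\bigl(\cT(H^j+H_n)-\cT(H^j)-\cB F(H_n)\bigr).
\]
By Lemmas~\ref{lAmp}(iii) and~\ref{lPar}(ii), the upper limit of its norm is at most
\[
\|e^j-e\|_\omega+\|e\|_\omega-\frac\beta2=\|e^j\|_\omega-\frac\beta2\le\Bigl(1-\frac{c_3\kappa}4\Bigr)\|e^j\|_\omega .
\]
So we may take $g^{j+1}=g^j+g_n$ with $n$ large.

By \eqref{iter}, $e^j\to0$ geometrically. Therefore $H^j$ converges in $L^p_\delta$ to a harmonic function $H$ with $\|H\|_X\le\varepsilon_1$. By Lemma~\ref{lPar}(i), we may pass to the limit in the identity $H^j+\PP\cT(H^j)+\PP e^j=\PP\mu$. This gives $H+\PP\cT(H)=\PP\mu$. In view of \eqref{par}, $u(H)$ is the desired solution.
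\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Clearly (ii) implies (i). By Propositions~\ref{pNec} and~\ref{pMV}, (i) implies (iii), and (iii) implies (iv). If (iv) holds, apply Theorem~\ref{tMeas} with $\varepsilon=1$ to the solutions $U_\ell$ of Proposition~\ref{pOsc}. As in the proof of Theorem~\ref{T1}, letting $\ell\to0$ yields (ii).
\end{proof}

\appendix

\section{Linear estimates}\label{sA}

\begin{lem}\label{lRI}
Let $V\in L^\infty(\Omega)$. There is a linear operator $\cR$, bounded from $L^q(\Omega)$ to $W^{2,q}(\Omega)$ for all $1<q<\infty$, such that $(-\Delta-V)\cR h=h$ in $\Omega$.
\end{lem}

\begin{proof}
Take an open ball $B\supset\Ob$, and extend $V$ by a constant $t$ on $B\setminus\Omega$. The Dirichlet eigenvalues of $-\Delta-V$ on $B$ form countably many analytic branches in $t$. The derivative of a branch is $-\int_{B\setminus\Omega}\varphi^2$, where $\varphi$ is a normalized eigenfunction, and this is negative by unique continuation. Hence we can choose $t$ so that $0$ is not an eigenvalue. Now extend $h$ by $0$, solve the Dirichlet problem on $B$, and restrict to $\Omega$.
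\end{proof}

\begin{lem}\label{lNet}
Let $\rho>0$ be small. There are $8\rho$-separated points $x_i\in\dO$ and a Borel partition $(\Sigma_i)$ of $\dO$ such that $\dO\cap B(x_i,4\rho)\subset\Sigma_i\subset\overline B(x_i,8\rho)$.

Moreover, for any $2\rho$-separated points $x_i\in\dO$, set $D_i=\Omega\cap B(x_i,\rho)$ and $k_i(x)=\rho^{N-1}\delta(x)|x-x_i|^{-N}1_{\Omega\setminus D_i}(x)$. Then
\[
\sum_ik_i\le C_2,\qquad\sum_ik_i^p\le C_2\min\{1,\rho/\delta\}^{(N-1)\alpha},
\]
where $C_2$ depends only on $\Omega$.
\end{lem}

\begin{proof}
For the first assertion, take a maximal $8\rho$-separated set and its Voronoi cells. For the second, note that $|x-y|\le2|x-x_i|$ if $x\notin D_i$ and $y\in B(x_i,\rho)$. By \eqref{ker}, $k_i(x)\le C\int_{\dO\cap B(x_i,\rho)}P(x,y)\,d\sigma(y)$. These caps are disjoint, so $\sum k_i\le C$. Finally, $k_i\le\min\{1,\rho/\delta\}^{N-1}$.
\end{proof}

The next construction is the classical device of subtracting a Taylor polynomial from the fundamental solution $\Gamma$ of $-\Delta$. By the exterior sphere condition, we can choose for each $y\in\Omega$, in a measurable way, a point $y^*$ with $|y-y^*|\le2\delta(y)$ and $\dist(y^*,\Omega)\ge c\,\delta(y)$. With $k=N+2$, set
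\[
S(x,y)=\Gamma(x-y)-\sum_{|\beta|<k}\frac{(y^*-y)^\beta}{\beta!}(\partial^\beta\Gamma)(x-y^*),\qquad x\in\Ob .
\]
We denote the integral $\int_\Omega S(x,y)h(y)\,dy$ by $\cS h(x)$ when $x\in\Omega$, and by $\cB h(x)$ when $x\in\dO$.

\begin{lem}\label{lS}
Let $\alpha\ge\frac2{N-1}$.
\begin{enumerate}[{\rm(i)}]
\item The operator with kernel $|S(x,y)|\delta(y)^{-2}$ is bounded for both $\|\cdot\|_X$ and $\|\cdot\|_p$. If $|h|\le C\delta^{-m-2}$, then $\cS h\in X$ and $-\Delta\cS h=h$.
\item If $h\in L^1_\delta$, then $\cS h=\G h+\PP\cB h$, and
\[
\|\cB h\|_\omega\le C\|h\|_1,\qquad\Bigl|\int_\dO\cB h\,d\omega+\int_\Omega h\zeta\Bigr|\le C\int_\Omega|h|\delta^2 .
\]
\item Let $x_0\in\dO$, $r=|x-x_0|$, $\lambda>0$ and $N-1\le\gamma\le N$. If $|h|\le(\lambda+r)^{-\gamma-2}$, then $|\cB h|\le C(\lambda+r)^{-\gamma}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have
\begin{equation}\label{Sk}
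|S(x,y)|\le C\delta(y)^k|x-y|^{1-N}(\delta(y)+|x-y|)^{1-k}.
\end{equation}
For $|x-y|\ge4\delta(y)$ this is Taylor's formula. Otherwise $|x-y^*|\approx\delta(y)$, and we estimate separately $\Gamma(x-y)-\Gamma(x-y^*)$ and the remaining terms. It follows that
\begin{align}
\int_\Omega|S(x,y)|\delta(y)^{-2-b}\,dy&\le C\delta(x)^{-b}\qquad(0<b\le N),\label{S1}\\
\int_\Omega|S(x,y)|\,dx&\le C\delta(y)^2 .\label{S2}
\end{align}
Indeed, in \eqref{S1} the integrand is at most $C\delta(x)^{-1-b}|x-y|^{1-N}$ for $|x-y|<\delta(x)/2$. It is at most $C|x-y|^{-N-b}$ elsewhere, because there $\delta(y)\le3|x-y|$. Estimate \eqref{S2} is immediate from \eqref{Sk}.

(i) Let $T$ be the operator in question. Its boundedness for $\|\cdot\|_X$ is \eqref{S1} with $b=m$. By H\"older's inequality and \eqref{S1} with $b=1/\alpha$,
\[
|Tv(x)|^p\le C\delta(x)^{-1}\int_\Omega|S(x,y)|\delta(y)^{-1}|v(y)|^p\,dy .
\]
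Multiplying by $\delta(x)$ and using \eqref{S2}, we get $\|Tv\|_p\le C\|v\|_p$. The last assertion holds because $S(\cdot,y)-\Gamma(\cdot-y)$ is harmonic in $\Omega$.

(ii) The function $S(\cdot,y)-G(\cdot,y)$ is harmonic and equals $S(\cdot,y)$ on $\dO$. By \eqref{Sk}, $\int_\dO|S(x,y)|\,d\sigma(x)\le C\delta(y)$. The first two claims now follow from Fubini's theorem, and the third from \eqref{mass} and \eqref{S2}.

(iii) Let $x\in\dO$ and $t=\lambda+r(x)$, and note that $\delta(y)\le|x-y|$. Where $\lambda+r(y)\ge t/2$, the integrand is at most $C|x-y|^{2-N}(t+|x-y|)^{-\gamma-2}$. Elsewhere, $|x-y|\ge t/2$ and $\delta(y)\le r(y)<t/2$, so the integrand is at most $Ct^{2-N-k}r(y)^{k-\gamma-2}$. Both integrals are bounded by $Ct^{-\gamma}$.
\end{proof}

\section{Diffuse measures}\label{sB}

The following lemma refines the usual splitting of a diffuse measure into an integrable function and a measure whose Poisson integral lies in $L^p_\delta$.

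\begin{lem}\label{lDec}
Let $\alpha\ge\frac2{N-1}$, let $\mu$ be diffuse, and let $\varepsilon>0$. There is $g\in L^1(\dO)$ such that $\|\PP(\mu-g)\|_X+\|\PP(\mu-g)\|_p\le\varepsilon$.
\end{lem}

\begin{proof}
By Proposition~\ref{pMV}, $\mu=\sum_j\pm\mu_j$ with $\mu_j\ge0$, $\sum\mu_j(\dO)<\infty$ and $\PP\mu_j\in L^p_\delta$. By Fubini's theorem,
\[
\int_\Omega(\PP\mu_j)^p\delta=\int_\dO\int_\Omega P(x,y)(\PP\mu_j)^\alpha(x)\,\delta(x)\,dx\,d\mu_j(y).
\]
Keep only the regions where $\delta(x)\approx|x-y|\approx2^{-i}$, for large $i$, and use \eqref{ker}. This shows that
\[
\sum_i\bigl[2^{i(N-1-m)}\mu_j(B(y,2^{-i}))\bigr]^\alpha<\infty\quad\text{for $\mu_j$-a.e. }y .
\]
By Egorov's theorem, we may split each $\mu_j$ into countably many pieces and assume that $\sup_y\mu_j(B(y,r))=o(r^{N-1-m})$ as $r\to0$. Since
\[
\PP\mu_j(x)\le C\delta(x)^{1-N}\sum_{i\ge0}2^{-iN}\mu_j\bigl(B(x,2^{i+1}\delta(x))\bigr),
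\]
it follows that
\begin{equation}\label{small}
\delta^m\PP\mu_j\to0\quad\text{uniformly as }\delta\to0 .
\end{equation}

For small $s>0$, define
\[
g_{j,s}(y)=\int_\dO\frac{1_{\{|y-z|<s\}}}{\sigma(\dO\cap B(z,s))}\,d\mu_j(z).
\]
This function has the same mass as $\mu_j$, and $\PP g_{j,s}\to\PP\mu_j$ locally uniformly as $s\to0$. Let $x^s=x$ if $\delta(x)\ge s$. Otherwise, let $x^s$ be the point at distance $s$ from $\dO$ on the normal through $x$. By \eqref{ker},
\[
\PP g_{j,s}(x)\le C\,\PP\mu_j(x^s).
\]
Together with \eqref{small}, this gives $\PP g_{j,s}\to\PP\mu_j$ in $X$. The convergence also holds in $L^p_\delta$. Indeed, dominated convergence applies on $\{\delta\ge s\}$, while by Harnack's inequality
\[
\int_{\{\delta<s\}}(\PP g_{j,s})^p\delta\le C\int_{\{s<\delta<2s\}}(\PP\mu_j)^p\delta\longrightarrow0 .
\]
It remains to set $g=\sum_j\pm g_{j,s_j}$, with $s_j$ sufficiently small.
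\end{proof}

\end{document}
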